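\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\par\medskip\indent{\bf #1}~}
\newcommand{\pf}{\par\smallskip\indent{\bf Proof.}~}
\newcommand{\eop}{~~~$\Box$\par\medskip}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fourth-order convergence of non-conforming plate elements\\ for the transmission eigenvalue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf\small Abstract:} {\small For the Helmholtz transmission eigenvalue problem, Yang, Han and Bi obtained eigenvalue errors of order at most two with continuous non-conforming plate elements. We show that the Adini element, in two and three dimensions, and the Morley-Zienkiewicz triangle reach order four after a change of the stiffness form that adds no unknowns and no couplings. If the generalized eigenfunctions lie in $H^{2+s}$, $0<s\le2$, the error is $O(h^{2s})$; for a defective eigenvalue this refers to the mean of its approximations. The Adini result holds on arbitrary tensor-product meshes. On every polygon, graded meshes with $N$ unknowns give the error $O(N^{-2})$ with no assumption on the eigenfunctions, and we prove a lower bound of the same order for the class of indices of refraction in $W^{2,\infty}$. For the unmodified simplicial method we remove the elliptic regularity and ascent hypotheses and prove the duality estimate that had been left open.}

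{\bf\small Keywords:} {\small transmission eigenvalue, non-conforming finite elements, Adini element, quadrature, optimal error estimates.}

\section{Introduction}

Transmission eigenvalues can be recovered from scattering data and carry information on the index of refraction $n$ of the scatterer \cite{cch}. They are the eigenvalues of a nonselfadjoint problem of fourth order. Their computation by finite elements began with \cite{cms}.

Yang, Han and Bi \cite{yhb} discretized the problem with continuous non-conforming plate elements. Their main estimate \cite[Theorem 4.3]{yhb} is
\begin{equation}\label{old}
|\lambda_h-\lambda|\le Ch^{2+2(\frac12-\frac1p)d},\qquad d/2<p\le2 .
\end{equation}
It requires $n\in W^{1,\infty}\cap H^2$, an elliptic regularity assumption $R(\Omega)$, ascent one, and primal and dual eigenfunctions in $W^{3,p}$. For the Adini element they obtained order two for constant $n$, uniform planar meshes and $H^4$ eigenfunctions \cite[Theorem 4.4]{yhb}. They left open whether the eigenfunctions converge faster in $H^1$ than in the energy norm \cite[Remark 3.1]{yhb}. Other discretizations use the Morley element \cite{jxx}, the reduced rectangular Morley element \cite{dzzz} and virtual elements \cite{mv}. Higher orders have been reached with larger spaces or wider stencils, such as interior penalty methods \cite{gjsx} and splines \cite{lhm}. The non-conforming scheme closest to ours in accuracy is that of Xi, Ji and Zhang \cite{xjz}. It has order four for smooth eigenfunctions in two dimensions and uses about six unknowns per vertex.

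The Adini element has only $d+1$ unknowns per vertex and contains all cubics, but with the usual stiffness form it is limited to order two. This was shown for plate eigenvalues in \cite{yang} and for the $L^2$ error in \cite{hs}; see also \cite{hyz}. Accordingly, order two is described in \cite{yhb} as the best possible for this element.

In this paper we show that the limitation comes from the form and not from the space. We treat three methods together. Method I is the simplicial method of \cite{yhb}. Method II uses the Morley-Zienkiewicz triangle with an elementwise correction. Method III uses the Adini element, with the terms $\partial_i^2u\,\partial_i^2v$ integrated only along mesh lines. Let $m=1$ for Method I and $m=2$ for Methods II and III, and let $n\in W^{m,\infty}$. For an eigenvalue of any ascent $\alpha$ whose generalized eigenfunctions lie in $H^{2+s}$, we prove
\begin{equation}\label{new}
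|\widehat\lambda_h-\lambda|+|\lambda_h-\lambda|^{\alpha}\le Ch^{2s},\qquad 0<s\le m ,
\end{equation}
where $\widehat\lambda_h$ is the harmonic mean of the approximations of $\lambda$ (Theorem 4.2). This contains \eqref{old} and doubles its highest order. It follows from an estimate that needs no regularity assumption and also gives the missing $H^1$ bound (Theorem 4.1). On polygons we deduce the unconditional error $O(N^{-2})$ with $N$ unknowns (Theorem 5.1), and we show that no higher order can hold uniformly in $n$ (Theorem 5.2). In three dimensions our order four remains conditional on $H^4$ regularity. The paper is theoretical and reports no computations.

The main new ingredient is Method III and its consistency estimate, Theorem 3.2. Several earlier ideas are related to our arguments. Fourth-order difference schemes with the Adini unknowns are known for the biharmonic equation on uniform grids \cite{ste,bcf}, and quadrature has been used to raise the spectral accuracy for second-order equations \cite{aw}. Method II combines interior penalty terms \cite{bs} with edge traces reconstructed from the degrees of freedom, as for virtual elements \cite{bm}. With the same twelve parameters, second-order energy convergence can also be obtained by changing the shape functions \cite{lms}. The use of a conforming companion at low regularity follows \cite{gudi}, and the lower bound uses the bump-function technique of information-based complexity \cite{novak}.

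We write $a\lesssim b$ for $a\le Cb$ with $C$ independent of $h$, and $a\asymp b$ if also $b\lesssim a$. All estimates are meant for sufficiently small $h$.

\section{The weak formulation and three non-conforming methods}

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded connected Lipschitz polygon or polyhedron. The transmission eigenvalue problem asks for $k\ne0$ and $w,w_0\in L^2(\Omega)$, not both zero, with
\[
\Delta w+k^2nw=0,\qquad \Delta w_0+k^2w_0=0,\qquad w-w_0\in H_0^2(\Omega).
\]
We fix $m\in\{1,2\}$ and assume throughout that $n$ is real and
\begin{equation}\label{n}
n\in W^{m,\infty}(\Omega),\qquad \inf n>0,\qquad\inf|n-1|>0 .
\end{equation}
Sobolev norms and seminorms are denoted by $\|\cdot\|_{s}$ and $|\cdot|_s$, and the maximum norm by $\|\cdot\|_\infty$. Spaces are complex, but all forms and pairings are bilinear; thus $(u,v)=\int_\Omega uv$. Put $\rho=1/|n-1|$ and
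\[
A(u,v)=(\rho\Delta u,\Delta v),\quad B_1(u,v)=-(\nabla(\rho u),\nabla v)-(\nabla u,\nabla(n\rho v)),\quad B_2(u,v)=(n\rho u,v).
\]
These forms are symmetric, since $n\rho=\rho\pm1$. With $\lambda=k^2$ and $u=w-w_0$, the weak formulation \cite[(2.6)]{yhb} is
\begin{equation}\label{weak}
L(\lambda;u,v):=A(u,v)+\lambda B_1(u,v)+\lambda^2B_2(u,v)=0\qquad\forall v\in H_0^2(\Omega).
\end{equation}

Let $\cA u=\Delta(\rho\Delta u)$, and define $G:H^{-1}\to H_0^2$ by $A(Gf,v)=\langle f,v\rangle$ for all $v\in H^2_0$. This operator is compact. On $X=H_0^1\times L^2$ define $B:X\to H^{-1}$ and $T:X\to X$ by
\[
\langle B(f,g),v\rangle=B_1(f,v)+B_2(g,v),\qquad T(f,g)=(-GB(f,g),f).
\]
Then $T$ is compact, and \eqref{weak} says that $T(u,\lambda u)=\lambda^{-1}(u,\lambda u)$. This is the linearization of \cite{yhb}. Multiplicity and ascent refer to $T$.

Each method consists of a space $S^h\subset H_0^1(\Omega)$ on a mesh $\pi_h$ and a real symmetric form $A_h$. The discrete problem is to find $\lambda_h\in\mathbb C$ and $0\ne u_h\in S^h$ with
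\begin{equation}\label{disc}
A_h(u_h,v)+\lambda_hB_1(u_h,v)+\lambda_h^2B_2(u_h,v)=0\qquad\forall v\in S^h .
\end{equation}
Second derivatives are always taken elementwise, $\|v\|_h=\|D^2v\|_0$, and $h_D$ is the diameter of a set $D$. Let
\[
W=H^{m+2}(\Omega)\cap H_0^2(\Omega)\subset C^m(\overline\Omega),
\]
and let $I_h:W\to S^h$ be the nodal interpolation. The forms $A_h$ below are defined on all of $S^h+W$.

\head{Method I ($m=1$, $d=2,3$).}
The mesh is simplicial and shape-regular, and $S^h$ consists of piecewise polynomials of bounded degree. For $v\in S^h$, the mean of $\nabla v$ over a face is the same from both sides and is zero on boundary faces. Moreover $|\phi-I_h\phi|_{j,\kappa}\lesssim h_\kappa^{3-j}|\phi|_{3,\kappa}$ for $j\le2$ and $\kappa\in\pi_h$. The simplicial elements of \cite{yhb} have these properties; see \cite{sw}. For a constant $0<\mu\le\inf\rho$ we take $A_h=A_h^0$, where
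\[
A_h^0(u,v)=\int_\Omega(\rho-\mu)\Delta u\Delta v+\mu D^2u:D^2v .
\]

\head{Method II ($m=2$, $d=2$).}
The mesh is a shape-regular triangulation and $S^h$ is the Morley-Zienkiewicz space \cite{sw,yhb}. Its shape space is $\mathbb P_3+l_1l_2l_3\mathbb P_1$, with barycentric coordinates $l_i$. Its degrees of freedom are the values and gradients at the vertices and the edge means of the normal derivative; those on $\partial\Omega$ are zero. On an edge of $\kappa$ with outward normal $\nu$, let $\Lambda g$ be the quadratic with the same endpoint values and mean as $g$, and put
\[
M(v)=(\rho-\mu)\Delta v+\mu\partial_\nu^2v,\qquad r_\kappa(v)=\partial_\nu v-\Lambda\partial_\nu v .
\]
For a sufficiently large constant $\gamma$ we take
\begin{equation}\label{AII}
A_h(u,v)=A_h^0(u,v)+\sum_\kappa\int_{\partial\kappa}\Big(\frac{\gamma}{h_\kappa}r_\kappa(u)r_\kappa(v)-M(u)r_\kappa(v)-M(v)r_\kappa(u)\Big).
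\end{equation}
Each new term involves a single element.

\head{Method III ($m=2$, $d=2,3$).}
Here $\overline\Omega$ is a union of cells of a tensor-product grid. Neither shape regularity nor quasi-uniformity is assumed. The Adini space $S^h$ \cite{sw,wsx} has the shape space $\mathbb Q_1+\sum_ix_i^2\mathbb Q_1\supset\mathbb P_3$, where $\mathbb Q_1$ denotes the multilinear polynomials. Its degrees of freedom are the values and gradients at the vertices; those on $\partial\Omega$ are zero. If $L_i$ and $H_i$ denote linear and cubic Hermite interpolation in $x_i$, then on each cell
\begin{equation}\label{bool}
I_h=\sum_iH_i\prod_{j\ne i}L_j-(d-1)\prod_jL_j .
\end{equation}

On each axis we group consecutive grid intervals into \emph{panels}, so that $\overline\Omega$ is a union of products of panels. These products are called \emph{blocks}. Each panel carries a quadrature rule whose nodes are its grid points, with the following property.

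\smallskip
(Q) \emph{The rule is exact for cubics, and each weight lies between $\frac12$ and $\frac32$ times the corresponding weight of the composite trapezoidal rule.}
\smallskip

If a panel consists of two equal intervals, Simpson's rule satisfies (Q). In general let $y_l,\tau_l$ be the trapezoidal nodes and weights of the panel. Take the weights $\tau_lp(y_l)$, where $p\in\mathbb P_3$ solves $\sum_l\tau_lp(y_l)q(y_l)=\int q$ for all $q\in\mathbb P_3$. As the ratio of the longest interval to the panel length tends to zero, the rescaled discrete inner product tends to the $L^2$ product on $\mathbb P_3$, so $p\to1$ uniformly. Hence (Q) holds once this ratio is below an absolute constant. Thus \emph{every sufficiently fine tensor-product mesh admits such panels, of length at most a fixed multiple of its largest cell size.}

Fix a direction $i$. Write a block as $P=(a,b)\times Y$, where $x_i\in(a,b)$ and $y\in Y$ collects the other coordinates. Let $Q_Y$ be the product rule on $Y$, and let $\Pi$ be the $L^2(Y)$ projection onto the affine functions of $y$, applied for each fixed $x_i$. Put
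\[
Q_{i,P}(g)=\int_a^bQ_Y\big(g(x_i,\cdot)\big)\,dx_i,\qquad \rho_i=\Pi\rho\ \text{ on }P,\qquad C_\rho=D^2\rho-(\Delta\rho)\,\mathrm{Id}.
\]
We take
\begin{equation}\label{AIII}
A_h(u,v)=\int_\Omega\big(\rho\,D^2u:D^2v+C_\rho\nabla u\cdot\nabla v\big)+\sum_{i=1}^d\sum_P\Big(Q_{i,P}-\int_P\Big)\big(\rho_i\,\partial_i^2u\,\partial_i^2v\big).
\end{equation}
On a mesh edge in direction $i$, the function $\partial_i^2v$, $v\in S^h$, is determined by the degrees of freedom at the two endpoints. So \eqref{AIII} is well defined and couples only vertices of a common cell. For constant $n$ it is the broken Hessian form with the integral of $\partial_i^2u\,\partial_i^2v$ replaced by $Q_{i,P}$.

Since $C_\rho$ is divergence free, the product rule gives
\begin{equation}\label{hess}
\cA\phi=\sum_{i,j}\partial_i\partial_j(\rho\,\partial_i\partial_j\phi)-\operatorname{div}(C_\rho\nabla\phi),\qquad\phi\in W .
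\end{equation}
Hence the first integral in \eqref{AIII} equals $A(u,v)$ for $u,v\in W$.

\medskip
To include graded meshes in all three methods, we fix a function $\eta:\mathbb R^d\to(0,\infty)$ with Lipschitz constant at most $\frac14$ such that
\begin{equation}\label{eta}
h_D\lesssim\eta\lesssim h\quad\text{on }D
\end{equation}
for every element $D$ (Methods I and II) or every block $D$ (Method III). One may always take $\eta\equiv h$, the largest of these diameters. For $\phi\in W$ and $u\in H_0^2$ define
\[
\|\phi\|_\eta=\sum_{j\le m+2}\|\eta^mD^j\phi\|_0,\qquad
\eps(u)=\inf_{\phi\in W}\big(\|u-\phi\|_2+\|\phi\|_\eta\big).
\]
The seminorm $\eps$ is bounded by $\|\cdot\|_2$, and by density it tends to zero pointwise as $h\to0$. Since $G$ is compact,
\begin{equation}\label{delta}
\delta_h:=h+\sup_{\|g\|_{-1}=1}\eps(Gg)\longrightarrow0 .
\end{equation}

\section{The consistency term and a Strang lemma}

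On $S^h+W$ let $\|v\|_*=\|v\|_h$ if $m=1$, and
\[
\|v\|_*^2=\sum_\kappa|\kappa|\,\|D^2v\|_{\infty,\kappa}^2\qquad\text{if }m=2 .
\]
We write $\|v\|_{*,D}$ when only the elements in $D$ are counted. We have $\|v\|_h\le\|v\|_*$, and the two norms are equivalent on $S^h$ by affine scaling. Put $e_\phi=\phi-I_h\phi$.

\head{Lemma 3.1.}
For each method there are $c,C>0$ such that
\begin{align}
&\|\eta^{-2}e_\phi\|_0+\|\eta^{-1}\nabla e_\phi\|_0+\|e_\phi\|_*\lesssim\|\phi\|_\eta,&&\phi\in W,\label{int}\\
&|A_h(v,v')|\lesssim\|v\|_*\|v'\|_*,&&v,v'\in S^h+W,\label{cont}\\
&A_h(v,\overline v)\ge c\|v\|_h^2-C\|v\|_1^2,&&v\in S^h.\label{gard}
\end{align}
Moreover, for $v\in S^h$ there is $\Theta\in H_0^1(\Omega)^d$ with
\begin{equation}\label{theta}
\|\nabla\Theta\|_0+\|\eta^{-1}(\nabla v-\Theta)\|_0\lesssim\|v\|_h .
\end{equation}
In particular $\|v\|_1\lesssim\|v\|_h$ on $S^h$.

\pf
\emph{Methods I and II.} Estimate \eqref{int} is the usual interpolation estimate. For Method II it follows from the reproduction of $\mathbb P_3$ and the embedding $H^4\subset C^2$.

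Let $\Theta$ be continuous and piecewise linear. At a boundary vertex let it be zero, and at an interior vertex let it be the mean of $\nabla v$ over one adjacent simplex. By the continuity of the face means and the Poincar\'e inequality, the means of $\nabla v$ over neighbouring simplices $\kappa,\kappa'$ differ by at most $Ch_\kappa^{1-d/2}\|D^2v\|_{0,\kappa\cup\kappa'}$. The same bound holds for the mean itself if $\kappa$ has a boundary face. Summation over vertex patches gives \eqref{theta}.

For Method I, \eqref{cont} and \eqref{gard} are clear. For Method II, $\Lambda$ preserves constants and is bounded in the maximum norm, so
\begin{equation}\label{Mr}
h_\kappa^{1/2}\|M(v)\|_{0,\partial\kappa}+h_\kappa^{-1/2}\|r_\kappa(v)\|_{0,\partial\kappa}\lesssim\|v\|_{*,\kappa}.
\end{equation}
This gives \eqref{cont}. Young's inequality gives $A_h(v,\overline v)\ge(\mu-C/\gamma)\|v\|_h^2$ on $S^h$, and we fix $\gamma>C/\mu$.

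\emph{Method III.} In one variable, $(Lg)'$ is the mean of $g'$, $(Hg)'$ is the quadratic with the endpoint values and mean of $g'$, and $(Hg)''$ is the $L^2$ projection of $g''$ onto $\mathbb P_1$. So on the unit cube \eqref{bool} gives $\partial^\beta I_h\phi=I_\beta\partial^\beta\phi$ for $|\beta|=2$. The operator $I_\beta$ uses only point values and means of its argument and, for $d=3$, face means of first derivatives. Hence it is bounded from $H^2$ to $L^\infty$. It preserves $\mathbb P_1$, because $I_h$ preserves $\mathbb P_3$. We apply the Bramble-Hilbert lemma to $\partial^\beta\phi$ and scale each axis separately to get
\[
\|e_\phi\|_{*,\kappa}\lesssim h_\kappa^2|\phi|_{4,\kappa}
\]
for any aspect ratio. As $e_\phi$ and $\nabla e_\phi$ vanish at the vertices, Taylor's formula gives the rest of \eqref{int}.

For $v\in S^h+W$ let $\Theta$ be the multilinear interpolant of $\nabla v$. Each $\partial_j\Theta$ is a convex combination of difference quotients of $\nabla v$ along edges, and therefore
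\begin{equation}\label{thetaloc}
\|\nabla\Theta\|_{0,\kappa}+h_\kappa^{-1}\|\nabla v-\Theta\|_{0,\kappa}\lesssim\|v\|_{*,\kappa}.
\end{equation}
This proves \eqref{theta}, and also $\|v\|_1\lesssim\|v\|_*$ on $S^h+W$. By (Q) and \eqref{n},
\begin{equation}\label{Qb}
|Q_{i,P}(g)|\lesssim\sum_{\kappa\subset P}|\kappa|\,\|g\|_{\infty,\kappa},\qquad\|\rho-\rho_i\|_{\infty,P}\lesssim h_P^2 ,
\end{equation}
and \eqref{cont} follows. For $v\in S^h$ the function $\partial_i^2v$ is multilinear on each cell, so the trapezoidal rule in $y$ overestimates the integral of $|\partial_i^2v|^2$. Thus $Q_{i,P}(|\partial_i^2v|^2)\ge2^{1-d}\|\partial_i^2v\|_{0,P}^2$. With \eqref{Qb} this gives \eqref{gard}.\eop

Define the consistency term
\[
D_h(\phi,v)=A_h(\phi,v)-\langle\cA\phi,v\rangle,\qquad\phi\in W,\ v\in S^h+W .
\]
We need two estimates for it:
\begin{align}
|D_h(\phi,v)|&\lesssim\|\phi\|_\eta\|v\|_*,&&v\in S^h+W,\label{c1}\\
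|D_h(\phi,\psi)|&\lesssim\|\phi\|_\eta\|\psi\|_\eta,&&\psi\in W.\label{c2}
\end{align}

\head{Theorem 3.1.}
Methods I and II satisfy \eqref{c1} and \eqref{c2}.

\pf
The matrix field $(\rho-\mu)\Delta\phi\,\mathrm{Id}+\mu D^2\phi$ belongs to $H^1$ and has divergence $\nabla(\rho\Delta\phi)$. The tangential derivatives of $v$ are continuous across faces and vanish on $\partial\Omega$. So Green's formula gives
\begin{equation}\label{green}
A_h^0(\phi,v)-\langle\cA\phi,v\rangle=\sum_\kappa\int_{\partial\kappa}M(\phi)\,\partial_\nu v ,
\end{equation}
where $M(\phi)$, defined as in Method II, is single-valued on each face.

For Method I we may subtract from $\partial_\nu v$, and then from $M(\phi)$, its mean on each face. The trace and Poincar\'e inequalities bound \eqref{green} by $C\sum_\kappa h_\kappa\|\phi\|_{3,\kappa}|v|_{2,\kappa}$. This proves \eqref{c1}. Also $D_h(\phi,\psi)=0$.

For Method II, $\Lambda\partial_\nu v$ takes opposite values on the two sides of an interior edge and vanishes on $\partial\Omega$. We may therefore replace $\partial_\nu v$ by $r_\kappa(v)$ in \eqref{green}, and \eqref{AII} yields
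\[
D_h(\phi,v)=\sum_\kappa\int_{\partial\kappa}\Big(\frac\gamma{h_\kappa}r_\kappa(v)-M(v)\Big)r_\kappa(\phi).
\]
Since $r_\kappa$ annihilates cubics, $h_\kappa^{-1/2}\|r_\kappa(\phi)\|_{0,\partial\kappa}\lesssim h_\kappa^2|\phi|_{4,\kappa}$. With \eqref{Mr} this proves \eqref{c1}. If $v=\psi\in W$, the terms $M(\psi)r_\kappa(\phi)$ cancel across interior edges and vanish on $\partial\Omega$. The remaining terms are bounded by $C\sum_\kappa h_\kappa^4|\phi|_{4,\kappa}|\psi|_{4,\kappa}$, which proves \eqref{c2}.\eop

\head{Theorem 3.2.}
Method III satisfies \eqref{c1} and \eqref{c2}.

\pf
\emph{Step 1: reduction to the pure derivatives.} For $i\ne j$, the derivative $\partial_iv$ is continuous across the faces normal to the $j$th axis and vanishes on those in $\partial\Omega$. Integrating by parts in $x_j$ and then in $x_i$, we get
\[
\int_\Omega\rho\,\partial_i\partial_j\phi\,\partial_i\partial_jv=(\partial_i\partial_j(\rho\,\partial_i\partial_j\phi),v).
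\]
Put $M_i=\rho\,\partial_i^2\phi\in H^2(\Omega)$. By \eqref{hess},
\begin{equation}\label{split}
D_h(\phi,v)=\sum_{i,P}\Big(Q_{i,P}(M_i\partial_i^2v)-\int_Pv\,\partial_i^2M_i\Big)+\sum_{i,P}\Big(Q_{i,P}-\int_P\Big)\big((\rho_i-\rho)\partial_i^2\phi\,\partial_i^2v\big).
\end{equation}
Scaling the embedding $H^2\subset C^0$ gives
\begin{equation}\label{emb}
|\kappa|^{1/2}\|g\|_{\infty,\kappa}\lesssim\|g\|_{0,\kappa}+h_\kappa^2|g|_{2,\kappa},\qquad
|Y|^{1/2}\|g-\Pi g\|_{\infty,Y}\lesssim h_Y^2|g|_{2,Y}.
\end{equation}
By \eqref{Qb} and \eqref{emb}, the second sum in \eqref{split} is bounded by
\begin{equation}\label{target}
C\sum_Ph_P^2\|\phi\|_{4,P}\|v\|_{*,P}\lesssim\|\phi\|_\eta\|v\|_* .
\end{equation}

\emph{Step 2: proof of \eqref{c1}.} Fix $i$. The second inequality in \eqref{emb} gives $Q_{i,P}(|M_i-\Pi M_i|^2)\lesssim h_P^4|M_i|_{2,P}^2$. The weights are positive, so by the Cauchy-Schwarz inequality we may replace $Q_{i,P}(M_i\partial_i^2v)$ by $Q_{i,P}(\Pi M_i\,\partial_i^2v)$ with an error bounded by \eqref{target}.

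Group the blocks into maximal columns $\Sigma=(a',b')\times Y$ in direction $i$. Both ends of a column lie in $\partial\Omega$. Along each mesh line of $\overline\Sigma$ in this direction, $v$ is $C^1$ and piecewise $C^2$, and $v=\partial_iv=0$ at the ends. Also $\Pi$ commutes with $\partial_i$ on $\Sigma$. Writing $g=\partial_i^2M_i$ and integrating by parts twice along the lines, we obtain
\[
\sum_{P\subset\Sigma}Q_{i,P}(\Pi M_i\,\partial_i^2v)=\sum_{P\subset\Sigma}Q_{i,P}(v\,\Pi g).
\]
By exactness, $Q_{i,P}(|\Pi g|^2)\le\|g\|_{0,P}^2$, and $Q_{i,P}(p\,\Pi g)=\int_Ppg$ for every affine $p$. With \eqref{Qb} and \eqref{emb} it follows that
\begin{align*}
\Big|Q_{i,P}(v\,\Pi g)-\int_Pvg\Big|&\le\|g\|_{0,P}\Big(Q_{i,P}(|v-p|^2)^{1/2}+\|v-p\|_{0,P}\Big)\\
&\lesssim\|g\|_{0,P}\big(\|v-p\|_{0,P}+h_P^2\|v\|_{*,P}\big).
\end{align*}
Take $\Theta$ from \eqref{thetaloc}. Choose $p$ with the same mean on $P$ as $v$, and with $\nabla p$ equal to the mean of $\Theta$ on $P$. Two applications of the Poincar\'e inequality on the box $P$ give
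\[
\|v-p\|_{0,P}\lesssim h_P\big(\|\nabla v-\Theta\|_{0,P}+h_P\|\nabla\Theta\|_{0,P}\big)\lesssim h_P^2\|v\|_{*,P}.
\]
So the first sum in \eqref{split} is also bounded by \eqref{target}. This proves \eqref{c1}.

\emph{Step 3: proof of \eqref{c2}.} By \eqref{hess}, $D_h(\phi,\psi)$ is the sum over all $i$ and $\Sigma$ of
\[
Q_Y(F)-\int_YF,\qquad F(y)=\int_{a'}^{b'}\rho_i\,\partial_i^2\phi\,\partial_i^2\psi\,dx_i .
\]
Since $h_Y\lesssim\eta$ on all of $\Sigma$, it suffices to show that
\begin{equation}\label{col}
\Big|Q_Y(F)-\int_YF\Big|\lesssim h_Y^4\|\phi\|_{4,\Sigma}\|\psi\|_{4,\Sigma}.
\end{equation}
Dilation and mollification in $y$ preserve the clamped conditions at the ends of $\Sigma$ and converge in $H^4(\Sigma)$. So we may assume that $\phi$ and $\psi$ are smooth in $y$. The rule $Q_Y$ is positive and exact for cubics. By the Bramble-Hilbert lemma, the left side of \eqref{col} is at most $Ch_Y^4\sum_{|\beta|=4}\|\partial_y^\beta F\|_{L^1(Y)}$.

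The function $\rho_i$ is affine in $y$. It is bounded in $W^{2,\infty}(\Sigma)$ uniformly in $h$, because $\Pi$ commutes with $\partial_i$ and $\partial_{y_j}\Pi\rho$ is a weighted mean of $\partial_{y_j}\rho$. By Leibniz's rule, $\partial_y^\beta F$ is a sum of terms
\[
\int_{a'}^{b'}\partial_y^{\beta_0}\rho_i\;\partial_y^{\beta_1}\partial_i^2\phi\;\partial_y^{\beta_2}\partial_i^2\psi\,dx_i,\qquad|\beta_0|\le1,\quad|\beta_0|+|\beta_1|+|\beta_2|=4 .
\]
If $|\beta_1|,|\beta_2|\le2$, the $L^1(Y)$ norm of this term is at most $C\|\phi\|_{4,\Sigma}\|\psi\|_{4,\Sigma}$. Otherwise we may assume by symmetry that $|\beta_1|=2+l$ with $l\in\{1,2\}$. Both $\partial_y^{\beta_1}\phi$ and $\partial_y^{\beta_1}\partial_i\phi$ vanish at the ends, so the term equals
\[
(-1)^l\int_{a'}^{b'}\partial_y^{\beta_1}\partial_i^{2-l}\phi\;\,\partial_i^l\big(\partial_y^{\beta_0}\rho_i\;\partial_y^{\beta_2}\partial_i^2\psi\big)\,dx_i .
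\]
Here $l+|\beta_0|+|\beta_2|=2$. Thus at most four derivatives fall on each of $\phi$ and $\psi$, and at most two on $\rho_i$. The same bound follows, and \eqref{col} is proved.\eop

We now pass from $W$ to general solutions. Since $\eta$ varies slowly, the standard covering argument gives balls $U_l$ with centres $x_l\in\overline\Omega$ and radii $\eta_l=\eta(x_l)$ whose doubles $2U_l$ have bounded overlap. It also gives $\chi_l\in C_0^\infty(U_l)$ with $\sum_l\chi_l=1$ near $\overline\Omega$ and $|D^j\chi_l|\lesssim\eta_l^{-j}$. On $2U_l$ we have $\eta\asymp\eta_l$.

\head{Lemma 3.2.}
(i) For $v\in S^h$ there is $Jv\in H_0^2(\Omega)$ with
\begin{equation}\label{J}
\|\eta^{-2}(v-Jv)\|_0+\|\eta^{-1}\nabla(v-Jv)\|_0+\|Jv\|_2\lesssim\|v\|_h .
\end{equation}
(ii) If $\eta\equiv h$, $0<s\le m$ and $u\in H^{2+s}(\Omega)\cap H_0^2(\Omega)$, then $\eps(u)\lesssim h^s\|u\|_{2+s}$.

\pf
(i) Extend $v$, and $\Theta$ from \eqref{theta}, by zero. Two applications of the Poincar\'e inequality give affine functions $p_l$ with
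\[
\eta_l^{-2}\|v-p_l\|_{0,2U_l}+\eta_l^{-1}|v-p_l|_{1,2U_l}\lesssim\|\nabla\Theta\|_{0,2U_l}+\eta_l^{-1}\|\nabla v-\Theta\|_{0,2U_l}.
\]
If $U_l\not\subset\Omega$, then $v$ and $\Theta$ vanish on a fixed fraction of $2U_l$, and we can take $p_l=0$. Put $Jv=\sum\chi_lp_l\in C_0^\infty(\Omega)$. In $\Omega$ we have $Jv-v=\sum\chi_l(p_l-v)$ and
\[
\partial_i\partial_jJv=\sum_l\big((p_l-v)\,\partial_i\partial_j\chi_l+\partial_i\chi_l\,\partial_j(p_l-v)+\partial_j\chi_l\,\partial_i(p_l-v)\big).
\]
Now \eqref{J} follows from \eqref{theta}.

(ii) Extend $u$ boundedly to $H^{2+s}(\mathbb R^d)$. By the fractional Bramble-Hilbert lemma \cite{ds} there are $p_l\in\mathbb P_3$ with
\begin{equation}\label{pl}
[u-p_l]_l:=\sum_{j\le2}h^{j-2}|u-p_l|_{j,2U_l}\lesssim b_l:=h^s|u|_{2+s,2U_l}.
\end{equation}
Suppose that $U_l$ meets a face $\Gamma$ of $\Omega$. Then $\Gamma\cap2U_l$ contains a $(d-1)$-dimensional ball of radius $\asymp h$, on which $u$ and $\nabla u$ vanish. By the trace inequality and the equivalence of norms on polynomials,
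\begin{equation}\label{cauchy}
h^{-3/2}\|p_l\|_{0,\Gamma'}+h^{-1/2}\|\nabla p_l\|_{0,\Gamma'}\lesssim b_l,
\end{equation}
where $\Gamma'$ is the part of the hyperplane of $\Gamma$ in $2U_l$.

If all faces meeting $U_l$ lie in one hyperplane $\{t=0\}$, with $t$ the normal coordinate, subtract $p_l|_{t=0}+t\,\partial_tp_l|_{t=0}$ from $p_l$. By \eqref{cauchy}, this preserves \eqref{pl}. Otherwise, for small $h$, two of these faces lie in non-parallel hyperplanes $\{t=0\}$ and $\{t'=0\}$. A cubic that vanishes with its gradient on both is divisible by $t^2t'^2$, hence is zero. After scaling, the possible pairs of hyperplanes lie in a compact family of non-parallel pairs. So \eqref{cauchy} implies $[p_l]_l\lesssim b_l$, and we replace $p_l$ by $0$.

Now $\phi=\sum\chi_lp_l$ belongs to $W$, and $\|u-\phi\|_2^2\lesssim\sum b_l^2\lesssim h^{2s}\|u\|_{2+s}^2$. On $U_l\cap\Omega$ we have $\phi=p_l+\sum_{l'}\chi_{l'}(p_{l'}-p_l)$. If $m=1$ all $p_l$ can be taken quadratic, so in both cases $D^{m+2}p_l=0$. Inverse estimates for $p_{l'}-p_l$ and \eqref{pl} give $h^{2m}|\phi|_{m+2}^2\lesssim\sum b_l^2$. Since $\|\phi\|_{m+2}\lesssim|\phi|_{m+2}+\|\phi\|_2$, the claim follows.\eop

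\head{Lemma 3.3.}
For $\phi,\psi\in W$ and $v\in S^h$,
\begin{align}
|A_h(I_h\phi,v)-A(\phi,Jv)|&\lesssim\|\phi\|_\eta\|v\|_h,\label{k1}\\
|A_h(I_h\phi,I_h\psi)-A(\phi,\psi)|&\lesssim\|\phi\|_\eta\|\psi\|_\eta,\label{k2}\\
A_h(v,\overline v)&\gtrsim\|v\|_h^2.\label{coer}
\end{align}

\pf
For $z\in H_0^1$ we have $|\langle\cA\phi,z\rangle|\lesssim\|\phi\|_\eta\|\eta^{-m}D^{2-m}z\|_0$. The differences in \eqref{k1} and \eqref{k2} are, respectively,
\begin{gather*}
D_h(\phi,v)-A_h(e_\phi,v)+\langle\cA\phi,v-Jv\rangle,\\
D_h(\phi,\psi)-D_h(\phi,e_\psi)-D_h(\psi,e_\phi)-\langle\cA\phi,e_\psi\rangle-\langle\cA\psi,e_\phi\rangle+A_h(e_\phi,e_\psi).
\end{gather*}
Both estimates now follow from \eqref{int}, \eqref{cont}, \eqref{c1}, \eqref{c2} and \eqref{J}.

If \eqref{coer} fails, there are real $v_h\in S^h$, along a sequence $h\to0$, with $\|v_h\|_h=1$ and $\limsup A_h(v_h,v_h)\le0$. By \eqref{J} we may assume that $Jv_h\rightharpoonup v$ in $H_0^2$ and $v_h\to v$ in $H^1$. For real $\phi\in C_0^\infty(\Omega)$, apply \eqref{gard} to $v_h-I_h\phi$ to get
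\[
A_h(v_h,v_h)\ge-C\|v_h-I_h\phi\|_1^2+2A_h(I_h\phi,v_h)-A_h(I_h\phi,I_h\phi).
\]
By \eqref{k1} and \eqref{k2}, the limit of this inequality is $0\ge-C\|v-\phi\|_1^2+2A(\phi,v)-A(\phi,\phi)$. Letting $\phi\to v$ in $H_0^2$ gives $A(v,v)\le0$, so $v=0$. Then \eqref{gard} gives $\liminf A_h(v_h,v_h)\ge c$, a contradiction.\eop

Thus $A_h(G_hf,v)=\langle f,v\rangle$, $v\in S^h$, defines $G_h:H^{-1}\to S^h$, and $\|G_hf\|_h\lesssim\|f\|_{-1}$. Put
\[
\cE(f)=\eps(Gf)+\min\{h\|f\|_{-1},\,h^2\|f\|_0\},
\]
where $\|f\|_0=\infty$ if $f\notin L^2$. Note that $\cE(f)\le\delta_h\|f\|_{-1}$.

\head{Theorem 3.3.}
For $f,g\in H^{-1}(\Omega)$,
\begin{align}
\|(G-G_h)f\|_h&\lesssim\cE(f),\label{s1}\\
|\langle g,(G-G_h)f\rangle|&\lesssim\cE(f)\,\cE(g),\label{s2}\\
\|(G-G_h)f\|_1&\lesssim\delta_h\,\cE(f).\label{s3}
\end{align}

\pf
Write $u=Gf$, $u_h=G_hf$, $w=Gg$, $w_h=G_hg$, and let $\phi,\psi\in W$. For $v\in S^h$,
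\[
A_h(u_h-I_h\phi,v)=\langle f,v-Jv\rangle+A(u-\phi,Jv)+A(\phi,Jv)-A_h(I_h\phi,v).
\]
By \eqref{J}, \eqref{k1} and \eqref{coer},
\begin{equation}\label{close}
\|u_h-I_h\phi\|_h\lesssim\min\{h\|f\|_{-1},h^2\|f\|_0\}+\|u-\phi\|_2+\|\phi\|_\eta .
\end{equation}
With \eqref{int} this proves \eqref{s1}. Next, by symmetry, $\langle g,u-u_h\rangle=A(u,w)-A_h(u_h,w_h)$. Expanding the first two terms below, we see that this equals
\begin{multline*}
A(u-\phi,w-\psi)-A_h(u_h-I_h\phi,w_h-I_h\psi)+\langle f,e_\psi\rangle+\langle g,e_\phi\rangle\\
+A_h(I_h\phi,I_h\psi)-A(\phi,\psi).
\end{multline*}
Apply \eqref{cont}, \eqref{close}, \eqref{int} and \eqref{k2}, and take the infimum over $\phi$ and $\psi$. This gives \eqref{s2}. The supremum over $\|g\|_{-1}=1$ gives \eqref{s3}.\eop

\section{The error analysis of the discrete eigenvalues}

Define the compact operator $T_h(f,g)=(-G_hB(f,g),f)$ on $X$. The range of $T_h^2$ lies in $S^h\times S^h$. So the nonzero eigenvalues of $T_h$ are the reciprocals of the eigenvalues of \eqref{disc}, with the multiplicities of the linearized matrix problem. By \eqref{s3},
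\begin{equation}\label{TT}
\|(T-T_h)x\|_X=\|(G-G_h)Bx\|_1\lesssim\delta_h\,\cE(Bx)\lesssim\delta_h^2\|x\|_X .
\end{equation}
Hence $T_h\to T$ in norm, by \eqref{delta}.

Let $\lambda$ be an eigenvalue of \eqref{weak} with algebraic multiplicity $q$ and ascent $\alpha$. Let $R(E)$ and $R(E^*)$ be the generalized eigenspaces of $T$ and of its Banach adjoint $T^*$ at $\lambda^{-1}$, with dual bases $x_i$ and $x_i^*$. We use the following facts from \cite[Theorems 7.1--7.3]{bo}. Exactly $q$ eigenvalues $\lambda_{1,h}^{-1},\dots,\lambda_{q,h}^{-1}$ of $T_h$, counted with multiplicity, tend to $\lambda^{-1}$. The gap between the sum of their generalized eigenspaces and $R(E)$ is at most $C\|(T-T_h)|_{R(E)}\|$. With $\widehat\lambda_h=(\frac1q\sum_j\lambda_{j,h}^{-1})^{-1}$, the error
\[
\mathrm{err}_h(\lambda):=|\widehat\lambda_h-\lambda|+\max_j|\lambda_{j,h}-\lambda|^\alpha
\]
satisfies
\begin{equation}\label{BO}
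\mathrm{err}_h(\lambda)\lesssim\sum_{i,j}|\langle x_j^*,(T-T_h)x_i\rangle|+\|(T-T_h)|_{R(E)}\|\,\|(T^*-T_h^*)|_{R(E^*)}\| .
\end{equation}

Let $\cM$ be the space of first components of $R(E)$; we call its elements generalized eigenfunctions. Since $TR(E)=R(E)$, we have $\cM=GBR(E)\subset H_0^2$. Put
\[
\eps_h=h^m+\sup\{\eps(u):u\in\cM,\ \|u\|_1=1\}.
\]
Then $\eps_h\to0$, because $\cM$ has finite dimension.

\head{Theorem 4.1.}
Assume \eqref{n}. For each of the three methods and every eigenvalue $\lambda$,
\begin{equation}\label{main}
\mathrm{err}_h(\lambda)\lesssim\eps_h^2 .
\end{equation}
If $\alpha=1$ and $u_h$ is an eigenfunction for some $\lambda_{j,h}$ with $\|u_h\|_1=1$, then there is an eigenfunction $u$ for $\lambda$ with
\begin{equation}\label{ef}
\|u-u_h\|_h\lesssim\eps_h,\qquad\|u-u_h\|_1+\|\lambda u-\lambda_{j,h}u_h\|_0\lesssim\delta_h\eps_h .
\end{equation}

\pf
Let $x\in R(E)$. Its first component lies in $H_0^2$, so $Bx\in H^{m-2}$ by \eqref{n}. Also $GBx\in\cM$. As $R(E)$ has finite dimension,
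\begin{equation}\label{EB}
\cE(Bx)\lesssim\eps_h\|x\|_X,\qquad x\in R(E).
\end{equation}
By \eqref{TT}, $\|(T-T_h)|_{R(E)}\|\lesssim\delta_h\eps_h$.

To treat the dual problem, define the bounded operator $S:X\to X^*$ by
\[
\langle Sx,x'\rangle=B_1(f,f')+B_2(g,f')+B_2(f,g'),\qquad x=(f,g),\ x'=(f',g').
\]
This pairing is symmetric. The operator $S$ is injective: if $Sx=0$, then varying $g'$ gives $f=0$, and varying $f'$ gives $g=0$. Furthermore,
\begin{equation}\label{ST}
\langle STx,x'\rangle=B_2(f,f')-\langle Bx',GBx\rangle
\end{equation}
is symmetric in $x$ and $x'$, and the same holds with $T_h$ and $G_h$. Hence $ST=T^*S$ and $ST_h=T_h^*S$. So $S$ maps $R(E)$ into $R(E^*)$, and onto it because the dimensions agree. From $(T^*-T_h^*)S=S(T-T_h)$ we get $\|(T^*-T_h^*)|_{R(E^*)}\|\lesssim\delta_h\eps_h$. For $x,x'\in R(E)$, \eqref{ST}, \eqref{s2} and \eqref{EB} give
\[
|\langle Sx',(T-T_h)x\rangle|=|\langle Bx',(G-G_h)Bx\rangle|\lesssim\eps_h^2\|x\|_X\|x'\|_X .
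\]
Inserting these bounds in \eqref{BO} proves \eqref{main}.

Let $\alpha=1$ and $x_h=(u_h,\lambda_{j,h}u_h)$. The gap estimate gives $x=(u,\lambda u)\in R(E)$ with $\|x-x_h\|_X\lesssim\delta_h\eps_h$. This is the second bound in \eqref{ef}. The first follows from
\[
u-u_h=-\lambda(G-G_h)Bx-G_hB(\lambda x-\lambda_{j,h}x_h)
\]
together with \eqref{s1}, \eqref{EB} and \eqref{main}.\eop

\head{Theorem 4.2.}
Assume \eqref{n}, and let $\cM\subset H^{2+s}(\Omega)$, where $0<s\le1$ for Method I and $0<s\le2$ for Methods II and III. Then
\[
\mathrm{err}_h(\lambda)\lesssim h^{2s},
\]
and for $\alpha=1$ the bounds \eqref{ef} hold with $h^s$ in place of $\eps_h$.

\pf
Take $\eta\equiv h$. Lemma 3.2(ii) gives $\eps_h\lesssim h^s$, and Theorem 4.1 applies.\eop

\head{Remark 4.1.}
For $d/2<p\le2$ we have $W^{3,p}\subset H^{2+s}$ with $s=1+(\frac12-\frac1p)d$. So Theorem 4.2 gives \eqref{old} for Method I without $R(\Omega)$, without $n\in H^2$ and without a separate hypothesis on the dual eigenfunctions, and it extends the estimate to every ascent. The factor $\delta_h\to0$ in \eqref{s3} and \eqref{ef} is the gain sought in \cite[Remark 3.1]{yhb}. The assumption $R(\Omega)$ says that $G:H^{-1}\to W^{3,p_0}$ is bounded for some $p_0\in(d/2,2]$. If it holds, Lemma 3.2(ii) gives $\delta_h\lesssim h^{1+(\frac12-\frac1{p_0})d}$.

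\section{The convergence order on polygons and its optimality}

In two dimensions the hypothesis on $\cM$ can be dropped. We use three facts about $u\in H_0^2(\Omega)$ on a polygon \cite{br,gri}. If $\Delta^2u\in H^{-1}$, then $u\in H^{2+s_0}$ for some $s_0>\frac12$. If in addition $\Omega$ is convex, then $u\in H^3$. If $\Delta^2u\in L^2$ and all angles are at most $126^\circ$, then $u\in H^4$.

Let $r$ be the distance to the set of corners of $\Omega$, and let $N=\dim S^h$. We call a family of meshes \emph{graded} if $N\lesssim h^{-2}$ and \eqref{eta} holds with
\[
\eta=\tfrac14h(r+h^4)^{3/4}.
\]
This function has Lipschitz constant below $\frac14$. Since $\int_\Omega\eta^{-2}\lesssim h^{-2}$, the usual shape-regular triangulations with $h_\kappa\asymp\eta$ are graded. For Method III, mark the coordinates of the corners on each axis and halve the intervals between them. Divide each half into panels by points whose distances from the marked end are proportional to $(jh)^4$, $j=0,\dots,1/h$. Then bisect every panel and use Simpson's rule. The distance from a coordinate to the nearest mark is at most $r$, so these meshes are graded.

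\head{Theorem 5.1.}
Let $d=2$ and assume \eqref{n} with $m=2$. Use Method II on any polygon, or Method III on any polygon with sides parallel to the axes. Then, for every eigenvalue $\lambda$:

(i) $\mathrm{err}_h(\lambda)\lesssim h^4$ without grading, if all angles of $\Omega$ are at most $126^\circ$;

(ii) $\mathrm{err}_h(\lambda)\lesssim N^{-2}$ on graded meshes, whatever the angles.

\pf
Let $u\in\cM$. Since $\cM=GBR(E)$, we have $f=\cA u\in L^2$. With $z=\rho\Delta u\in L^2$,
\begin{equation}\label{bih}
\Delta^2u=\rho^{-1}f+2\operatorname{div}(z\nabla\rho^{-1})-z\Delta\rho^{-1}.
\end{equation}
The right side lies in $H^{-1}$, and it lies in $L^2$ wherever $u\in H^3$. In case (i) we obtain first $u\in H^3$ and then $u\in H^4$, so Theorem 4.2 applies.

In case (ii) we claim that
\begin{equation}\label{wt}
\|r^{j-5/2}D^ju\|_0<\infty,\qquad0\le j\le4 .
\end{equation}
We have $D^2u\in H^{s_0}\subset L^p$ for some $p>4$, so H\"older's inequality gives the case $j=2$. Both $u$ and $\nabla u$ vanish on the sides. The Poincar\'e inequality on circular arcs about each corner therefore gives $j=1$ and $j=0$. Near a corner let $\Omega_t=\Omega\cap\{t<r<2t\}$ and $\Omega_t'=\Omega\cap\{t/2<r<4t\}$. Apply to \eqref{bih} the local $H^3$ and then the local $H^4$ estimate for the clamped biharmonic problem at a straight boundary. After scaling we get
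\[
t|u|_{3,\Omega_t}+t^2|u|_{4,\Omega_t}\lesssim t^2\|f\|_{0,\Omega_t'}+\sum_{j\le2}t^{j-2}|u|_{j,\Omega_t'}.
\]
Multiplying by $t^{-1/2}$ and summing the squares over dyadic $t$ proves \eqref{wt} near the corners. Elsewhere the same local estimates apply without scaling.

Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put $\phi=\chi(r/h^4)u\in W$. On the support of $\phi$ we have $\eta^2\lesssim h^2r^{3/2}$. By \eqref{wt},
\[
\|u-\phi\|_2\lesssim\sum_{j\le2}\|r^{j-2}D^ju\|_{0,\{r<2h^4\}}\lesssim h^2,\qquad
\|\phi\|_\eta\lesssim h^2\sum_{j\le4}\|r^{j-5/2}D^ju\|_0\lesssim h^2 .
\]
Thus $\eps_h\lesssim h^2$, and Theorem 4.1 gives $\mathrm{err}_h(\lambda)\lesssim h^4\lesssim N^{-2}$.\eop

We finish with a lower bound. For $n>1$ we have $n\rho=1+\rho$, so every matrix entry of \eqref{disc} is an affine function of $\rho$. A method with $O(N)$ nonzero entries therefore sees $\rho$ only through $O(N)$ linear functionals. Let $\lambda_1(\rho)$ denote the smallest positive eigenvalue of \eqref{weak} for $n=1+1/\rho$. Positive eigenvalues exist by \cite{cgh}.

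\head{Theorem 5.2.}
Let $d\in\{2,3\}$ and $m\in\{1,2\}$, and let $\rho_0>\tau>0$ be constants. There is $c>0$ such that the following holds for all large $N$. For any real linear functionals $\ell_1,\dots,\ell_N$ on $W^{m,\infty}(\Omega)$ there is a real $\zeta\in C_0^\infty(\Omega)$ with $\|\zeta\|_{W^{m,\infty}}\le\tau$, $\ell_1(\zeta)=\dots=\ell_N(\zeta)=0$ and
\[
\lambda_1(\rho_0+\zeta)\le\lambda_1(\rho_0)-cN^{-2m/d}.
\]

\pf
For real $\lambda$ and $v$, the form \eqref{weak} with coefficient $\rho$ is
\[
L_\rho(\lambda;v,v)=\int_\Omega\rho(\Delta v+\lambda v)^2+\lambda^2\|v\|_0^2-\lambda|v|_1^2 .
\]
Let $\lambda_0=\lambda_1(\rho_0)$, let $u$ be a real eigenfunction, and put $g=\Delta u+\lambda_0u$. This function is smooth in $\Omega$. It is not identically zero, since otherwise $u$ would extend to a compactly supported solution of the Helmholtz equation. Fix a closed cube in $\Omega$ on which $g\ne0$. Choose in it $2N$ disjoint cubes $x_j+t(0,1)^d$ with $t\asymp N^{-1/d}$. For a fixed real $0\ne\chi\in C_0^\infty((0,1)^d)$ and $a\in[-1,1]^{2N}$, put
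\[
Z=t^{m+2}\sum_ja_j\,\chi\big((x-x_j)/t\big),\qquad\zeta=\Delta Z .
\]
If $\chi$ is small enough, then $\|\zeta\|_{W^{m,\infty}}\le\tau$. Take for $a$ a vertex of the polytope cut out of $[-1,1]^{2N}$ by the $N$ equations $\ell_i(\zeta)=0$. At least $N$ of its coordinates are $\pm1$, so $\int\zeta^2g^2\gtrsim t^{2m}$. Replacing $a$ by $-a$ if necessary, we also have $\int\zeta g^2\le0$.

Let $z=-Zg/\rho_0$. Then $\|\zeta\|_\infty\lesssim t^m$, $\|z\|_1\lesssim t^{m+1}$, and $\Delta z+\lambda_0z=-\zeta g/\rho_0+O(t^{m+1})$ uniformly. Since $L_{\rho_0}(\lambda_0;u,\cdot)=0$,
\begin{align*}
L_{\rho_0+\zeta}(\lambda_0;u+z,u+z)&=L_{\rho_0}(\lambda_0;z,z)+\int_\Omega\zeta(g+\Delta z+\lambda_0z)^2\\
&=\int_\Omega\zeta g^2-\frac1{\rho_0}\int_\Omega\zeta^2g^2+O(t^{2m+1})\le-c_1t^{2m}.
\end{align*}
As a function of $\lambda$, the quantity $L_{\rho_0+\zeta}(\lambda;u+z,u+z)$ is a quadratic polynomial with bounded coefficients. So it is still negative at $\lambda'=\lambda_0-c_2t^{2m}$ for some $c_2>0$.

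The minimum of $L_{\rho_0+\zeta}(\lambda;v,v)$ over real $v\in H_0^2$ with $\|v\|_0=1$ is attained and depends continuously on $\lambda$. It is positive at $0$ and negative at $\lambda'$, so it vanishes at some point of $(0,\lambda')$. There the minimizer solves \eqref{weak}. Hence $\lambda_1(\rho_0+\zeta)<\lambda'$.\eop

\head{Remark 5.1.}
A method that uses only $\ell_1(\rho),\dots,\ell_N(\rho)$ returns the same value for $\rho_0$ and $\rho_0+\zeta$. For one of the two it misses $\lambda_1$ by at least $\frac c2N^{-2m/d}$. This covers our three methods, and every conforming or non-conforming element of fixed degree applied to \eqref{weak} on any prescribed mesh. Consequently the order $h^{2m}$ in Theorem 4.2 on quasi-uniform meshes, and the order $N^{-2}$ in Theorem 5.1, cannot be replaced by higher orders that hold uniformly on a ball of $W^{m,\infty}$ about a constant coefficient. The theorem does not exclude faster convergence for an individual $n$.

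\end{document}
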